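\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\coeff}[1]{\operatorname{coeff}_{\left[#1\right]}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}

\begin{document}
\title[Exact formulas for MacMahon-like $q$-series]{Exact formulas and the range of approximation\\ for MacMahon-like $q$-series}
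\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P82, 05A17, 11F11, 11F27}
\keywords{Colored partitions, divisor sums, eta quotients, quasimodular forms, theta functions}

\begin{abstract}
Bringmann, Craig, van Ittersum, and Pandey showed that two families of MacMahon-like $q$-series, indexed by their depth $a$, agree with eta quotients up to $O(q^{a+1})$. For the first family we replace this approximation by an exact formula in terms of theta quotients and quasimodular forms, valid for all parameters. For the second family we find the expansion to all orders and prove that it diverges. As applications, we settle their predictions for the second-order term and extend an identity of Ono and Singh from three colors to any number of colors. We also determine exactly when the $n$-th coefficients are asymptotic to those of the eta quotient. This persists until $n$ has size $a^2/\log^2a$, where a Gumbel law describes the transition.
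\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

A \emph{partition} is a weakly decreasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of non-negative integers with finite sum $|\lambda|$. Its non-zero entries are its \emph{parts}. With $(x;q)_\infty:=\prod_{n\ge0}(1-xq^n)$, we set, for $k\in\Z$ and $r\in\N$,
\[
\sum_{n\ge0}p_k(n)q^n:=\frac1{(q;q)_\infty^k},\qquad
\cE_{k,r}(q)=\sum_{n\ge0}p_{k,r}(n)q^n:=\frac1{(q^r;q^r)_\infty(q;q)_\infty^k}.
\]
For $k\ge1$, $p_k(n)$ is the number of $k$-colored partitions of $n$. This paper is about the relation between these eta quotients and the series ($a,r,s\in\N$, $k\in\Z$)
\[
\cA_{a,k,r}(q):=\sum_{1\le n_1<\dots<n_a}\prod_{j=1}^a\frac{q^{rn_j}}{(1-q^{n_j})^k},\qquad
\cB_{a,k,r,s}(q):=\sum_{1\le n_1<\dots<n_a}\prod_{j=1}^a\frac{q^{rn_j^2+sn_j}}{(1-q^{n_j})^k}
\]
of Bringmann, Craig, van Ittersum, and Pandey \cite{BCIP}. The functions $\cA_{a,2,1}$ generate MacMahon's generalized divisor sums \cite{Mac}. We put $\cA_{0,k,r}:=1$ and remove the leading powers of $q$ by writing
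\begin{align*}
\tA_{a,k,r}(q)&=\sum_{n\ge0}\widetilde c_{a,k,r}(n)q^n:=q^{-\frac{ra(a+1)}2}\cA_{a,k,r}(q),\\
\tB_{a,k,r,s}(q)&=\sum_{n\ge0}\widetilde d_{a,k,r,s}(n)q^n:=q^{-\frac{a(a+1)(r+2ar+3s)}6}\cB_{a,k,r,s}(q).
\end{align*}
Our starting point is \cite[Theorem~1.2]{BCIP}, whose case $\cA_{a,2,1}$ is due to Amdeberhan--Ono--Singh \cite{AOS}.

\begin{thm}[Bringmann--Craig--van Ittersum--Pandey]\label{T:BCIP}
For $a,r,s\in\N$ and $k\in\Z$,
\[
\tA_{a,k,r}(q)=\cE_{k,r}(q)+O\left(q^{a+1}\right),\qquad \tB_{a,k,r,s}(q)=\frac1{(q;q)_\infty^k}+O\left(q^{a+1}\right).
\]
Equivalently, $\widetilde c_{a,k,r}(n)=p_{k,r}(n)$ and $\widetilde d_{a,k,r,s}(n)=p_k(n)$ for $n\le a$.
\end{thm}

In \cite{BCIP}, the last two equalities are written as hook length formulas by means of the Nekrasov--Okounkov identity. For MacMahon's own series, Theorem~\ref{T:BCIP} is the first term of two exact identities, due to Andrews--Rose \cite{AR} and Ono--Singh \cite{OS}, respectively:
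\begin{align}
\tA_{a,2,1}(q)&=\frac1{(q;q)_\infty^3}\sum_{j\ge0}(-1)^j\frac{2a+2j+1}{2a+1}\binom{2a+j}{j}q^{aj+\frac{j(j+1)}2},\label{E:AR}\\
\frac1{(q;q)_\infty^3}&=q^{-\frac{a(a+1)}2}\sum_{j\ge0}\binom{2a+2j+1}{j}\cA_{a+j,2,1}(q).\label{E:OS}
\end{align}
Subsections 5.3 and 5.4 of \cite{BCIP} ask for analogues of these for other parameters. Since then, Jin--Pandey--Singh \cite{JPS} have derived more identities like \eqref{E:OS} from the triple, quintuple, and septuple products. Nazaroglu--Pandey--Singh \cite{NPS} extended the first formula of Theorem~\ref{T:BCIP}, with the same error term, to more general denominators, and extended \eqref{E:OS} to the denominators $1+bq^n+q^{2n}$. Motomura--Suda \cite{MS}, in their work on the congruences conjectured in \cite{BCIP}, wrote $\cA_{a,4,2}$ as a convolution of two copies of \eqref{E:AR}. These exact results use that the generating function in the depth is essentially a product of theta functions. Here we treat all $k$ and $r$, by computing the factor that separates the generating function from such a product.

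To state the formula, fix $k\in\Z$ and $r\in\N$, and let $\zeta:=e^{\frac{2\pi i}r}$ and $\theta(y;q):=(y;q)_\infty(q/y;q)_\infty$. Write
\[
L(w):=\sum_{m\ge1}\frac{(-1)^{m-1}}m\binom{km/r}{m}w^m=L_0(w)+L_1(w),
\]
where $L_0$ consists of the terms with $r\mid m$, and define
\begin{align*}
\cR(w)&:=\exp\Bigg(\sum_{m\ge1}\frac{w^{rm}}m\sum_{\substack{n\ge0\\ n\ne rm}}\binom{km}{n}\frac{(-1)^n}{1-q^{rm-n}}\Bigg),\\
\Omega(z,w)&:=\frac1{(q^r;q^r)_\infty^2}\prod_{\nu=0}^{r-1}\theta\left(\zeta^\nu e^{-z-L_1(\zeta^\nu w)};q\right).
\end{align*}
For $j\in\N_0$ we let
\[
\delta_j:=\begin{cases}0&\text{if }r\nmid j,\\1&\text{if }r\mid j,\end{cases}\qquad
\varphi_j(q):=\begin{cases}\dfrac{(q^r;q^r)_\infty^2}{\theta(q^{-j};q^r)}&\text{if }r\nmid j,\\[3mm]
\frac1r(-1)^{\frac jr}q^{\frac{j(j+r)}{2r}}&\text{if }r\mid j,\end{cases}
\]
and
\begin{equation}\label{E:Phi}
\Phi_j(a;q):=\varphi_j(q)\,\coeff{z^{\delta_j}w^j}\left(e^{(ra+j)L_0(w)}\,\cR(w)\,\Omega(z,w)\right).
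\end{equation}

\begin{thm}\label{T:Exact}
Let $r\in\N$ and $k\in\Z$.
\begin{enumerate}
\item For every $a\in\N_0$ we have
\[
\tA_{a,k,r}(q)=\cE_{k,r}(q)\sum_{j\ge0}\Phi_j(a;q)\,q^{aj}.
\]
Here $\Phi_0=1$ and $\Phi_j=O(q^{v_j})$, where $v_j:=\sum_{n\ge0}\max(j-rn,0)\ge\max(j,\frac{j^2}{2r})$. The sum converges both as a formal power series and locally uniformly for $|q|<1$.
\item The quotient $\Phi_j/\varphi_j$ is a polynomial in $a$ of degree at most $\frac jr$. Its coefficients are finite sums of Taylor coefficients of $\cR$ times quasimodular forms of weight at most $j$ on $\Gamma_1(r)$. The Taylor coefficients of $\cR$ are rational functions of $q$ if $k\ge0$, and constants if $k=2r$.
\end{enumerate}
\end{thm}

An expansion of this shape is unique (Lemma~\ref{L:Unique}), so the case $(k,r)=(2,1)$ is \eqref{E:AR}. The term $j=0$ gives the first formula of Theorem~\ref{T:BCIP}, and the next terms give the following.

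\begin{cor}\label{C:Second}
For $a\in\N$, $k\in\Z$, and $r\ge2$,
\[
\tA_{a,k,r}(q)-\cE_{k,r}(q)=-\frac{kq^{a+1}(q^r;q^r)_\infty}{(q;q)_\infty^k(q;q^r)_\infty(q^{r-1};q^r)_\infty}+\kappa q^{2a+2}+O\left(q^{2a+3}\right),
\]
where $\kappa=\binom k2$ if $r\ge3$ and $\kappa=(a+1)\binom k2+k-1$ if $r=2$.
\end{cor}

\begin{rem}
On numerical evidence, \cite[Subsection~5.4]{BCIP} predicts for $2\le r\le5$ that this difference is $-kq^{a+1}$ times a specific eta quotient, up to $O(q^{2a+3})$. For $r\in\{2,3,4\}$, Corollary~\ref{C:Second} proves that the predicted eta quotients are correct, although the error term must in general be $O(q^{2a+2})$. For $r=5$ the prediction is false if $k\ne0$ and $a\ge6$. The true term contains a Rogers--Ramanujan product, and the predicted term divided by the true one is
\[
\frac{(q^2;q^2)_\infty(q^3;q^3)_\infty(q^5;q^5)_\infty(q;q^5)_\infty(q^4;q^5)_\infty}{(q;q)_\infty(q^4;q^4)_\infty}=1-2q^6+O\left(q^7\right).
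\]
\end{rem}

\begin{example*}
For $r\ge3$, expanding \eqref{E:Phi} gives
\[
\Phi_1=-kq\frac{(q^r;q^r)_\infty^2}{\theta(q;q^r)},\qquad
\Phi_2=q^2\frac{(q^r;q^r)_\infty^2}{\theta(q^2;q^r)}\Bigg(\binom k2+k^2\sum_{n\ge1}\frac{q^n-q^{(r-1)n}}{1-q^{rn}}\Bigg).
\]
\end{example*}

The second family also has an expansion to all orders. In contrast to Theorem~\ref{T:Exact}, it cannot be summed to an exact formula.

\begin{thm}\label{T:B}
Let $r,s\in\N$ and $k\in\Z$. There are unique rational functions $\Psi_j(q)$, given by \eqref{E:Psi}, such that for all $a\in\N$ and $1\le N\le a+1$,
\[
\tB_{a,k,r,s}(q)=\frac1{(q;q)_\infty^k}\sum_{j=0}^{N-1}\Psi_j(q)q^{aj}+O\left(q^{N(a+2-N)}\right).
\]
Along an arithmetic progression of $j$, the order of $\Psi_j$ at $q=0$ is $-\frac{j^2}{4r}+O(j)$. In particular, $\sum_{j\ge0}\Psi_j(q)q^{aj}$ diverges in $\Q((q))$ for every $a$.
\end{thm}

We next solve for the eta quotient, which is the problem raised in \cite[Subsection~5.3]{BCIP}.

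\begin{thm}\label{T:Inverse}
Let $a,r,s\in\N$ and $k\in\Z$.
\begin{enumerate}
\item For $r=1$, write $1/\cR(-w)=\sum_{\ell\ge0}\rho_\ell(q)w^\ell$. Then
\[
\sum_{n\ge0}p_{k+1}(n)q^n=q^{-\frac{a(a+1)}2}\sum_{j\ge0}\Bigg(\sum_{\ell=0}^j\binom{k(a+\ell)}{\ell}\rho_{j-\ell}(q)\Bigg)\cA_{a+j,k,1}(q).
\]
For $k\ge0$ the $\rho_\ell$ are rational functions, and for $k=2$ this identity is \eqref{E:OS}.
\item There are constants $\gamma_j\in\C$ with
\begin{equation}\label{E:Shape}
\cE_{k,r}(q)=q^{-\frac{ra(a+1)}2}\sum_{j\ge0}\gamma_j\,\cA_{a+j,k,r}(q)
\end{equation}
if and only if $(k,r)=(2,1)$. The analogous identity for $(q;q)_\infty^{-k}$ and the $\cB_{a+j,k,r,s}$ never holds. If $r\ge2$ and $k\ne0$, then \eqref{E:Shape} cannot hold for all $a$ even with $\gamma_j\in\C[[q]][a]$.
\item For $N\in\N$, define rational functions $\omega_m(q)$, independent of $a$ and $k$, by
\[
\sum_{m\ge0}\omega_m(q)X^m:=\prod_{j=1}^{N-1}\left(\frac{X-q^j}{1-q^j}\right)^{\lfloor j/r\rfloor+1}.
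\]
Then $\sum_{m\ge0}\omega_m(q)\tA_{a+m,k,r}(q)=\cE_{k,r}(q)+O(q^{N(a+1)})$.
\end{enumerate}
\end{thm}

Finally, we turn to individual coefficients. By Corollary~\ref{C:Second}, the equalities in Theorem~\ref{T:BCIP} in general fail at $n=a+1$. They remain true asymptotically in a much longer range, which we determine exactly. For $\beta>0$ let
\[
M_r(a,\beta):=\begin{cases}\left(a+\frac1\beta\right)e^{-\beta a}&\text{if }r=1,\\[2mm]
\dfrac{\pi}{r\sin(\pi/r)}\dfrac{e^{-\beta a}}{\beta}&\text{if }r\ge2.\end{cases}
\]

\begin{thm}\label{T:Gumbel}
Let $k,r,s\in\N$. The following hold as $n\to\infty$, uniformly in $a\in\N$.
\begin{enumerate}
\item With $\beta:=\pi\sqrt{\frac{k+1/r}{6n}}$, we have
\[
\frac{\widetilde c_{a,k,r}(n)}{p_{k,r}(n)}=\exp\left(-kM_r(a,\beta)\right)+o(1).
\]
\item With $\beta:=\pi\sqrt{\frac k{6n}}$, we have
\[
\frac{\widetilde d_{a,k,r,s}(n)}{p_k(n)}=\exp\left(-\frac{ke^{-\beta a}}\beta\right)+o(1).
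\]
\end{enumerate}
\end{thm}

\begin{cor}\label{C:Range}
Let $k,r,s\in\N$, $0<\varepsilon<1$, and $n_a:=\frac{\pi^2}6(k+\frac1r)\frac{a^2}{\log^2a}$. As $a\to\infty$, the quotient $\widetilde c_{a,k,r}(n)/p_{k,r}(n)$ tends to $1$ uniformly for $n\le(1-\varepsilon)n_a$, and to $0$ uniformly for $n\ge(1+\varepsilon)n_a$. The same holds for $\widetilde d_{a,k,r,s}(n)/p_k(n)$, with $k+\frac1r$ replaced by $k$.
\end{cor}

The model for Theorem~\ref{T:Gumbel} is the Gumbel law for the largest part of a random partition, proved by Erd\H os--Lehner \cite{EL} and extended to weighted partitions by Mutafchiev \cite{Mut}. Part~(2) is a small perturbation of that law. In part~(1), the set of forbidden parts is itself random, and this changes the answer.

Section~\ref{sec:prelim} collects facts on theta functions, formal power series, and partitions. In Section~\ref{sec:exact} we factor the generating function of the $\cA_{a,k,r}$ and prove Theorems~\ref{T:Exact}, \ref{T:B}, and \ref{T:Inverse}. Section~\ref{sec:gumbel} contains the proof of Theorem~\ref{T:Gumbel}. In Section~\ref{sec:open} we extend the exact formula to other summands and list what remains open.

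\section{Preliminaries}\label{sec:prelim}

\subsection{Theta functions and quasimodular forms}
The Jacobi triple product identity states that
\begin{equation}\label{E:JTP}
(q;q)_\infty\,\theta(y;q)=\sum_{n\in\Z}(-1)^nq^{\frac{n(n+1)}2}y^{-n}.
\end{equation}
From the product one reads off, for $n\in\Z$,
\begin{equation}\label{E:Shift}
\theta\left(q^{-n}y;q\right)=(-y)^nq^{-\frac{n(n+1)}2}\theta(y;q),\qquad \theta\left(y^{-1};q\right)=-y^{-1}\theta(y;q),
\end{equation}
as well as
\begin{equation}\label{E:Norm}
(q;q)_\infty^2\prod_{\nu=1}^{r-1}\theta(\zeta^\nu;q)=r(q^r;q^r)_\infty^2.
\end{equation}
For $1\le\nu\le r-1$ we have the classical expansions
\begin{equation}\label{E:Eis}
\frac{\theta(e^{-z};q)}{(q;q)_\infty^2}=ze^{-\frac z2}\exp\Bigg(-2\sum_{m\ge1}G_{2m}\frac{z^{2m}}{(2m)!}\Bigg),\quad
\frac{\theta(\zeta^\nu e^{-z};q)}{\theta(\zeta^\nu;q)}=e^{-\frac z2}\exp\Bigg(\sum_{m\ge1}G_{m,\nu}\frac{z^m}{m!}\Bigg).
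\end{equation}
Here $q=e^{2\pi i\tau}$, and $G_{m}:=-\frac{B_m}{2m}+\sum_{d,n\ge1}d^{m-1}q^{dn}$ is the Eisenstein series of even weight $m$. Up to a constant factor, $G_{m,\nu}$ is the $m$-th derivative of the logarithm of the odd Jacobi theta function at the torsion point $\frac\nu r$. It is an Eisenstein series of weight $m$ on $\Gamma_1(r)$, modular for $m\ne2$ and quasimodular for $m=2$ (see \cite[Chapter~4]{DS}).

\subsection{Formal power series}
Let $h(x)\in x+x^2\C[[x]]$, let $\psi$ be its compositional inverse, and write $h(x)^{-m}=\sum_{\ell\ge-m}b_{m,\ell}x^\ell$ for $m\in\N$. The first two formulas below are cases of Lagrange inversion, and the third is essentially the generating function of the Grunsky coefficients of $h$. We prove all three at once by splitting a logarithm, as in \cite{Ges}.

\begin{lem}\label{L:Factor}
For $\ell\in\N$ we have
\[
\frac{\psi(w)^\ell}\ell=\sum_{m\ge1}b_{m,-\ell}\frac{w^m}m,\qquad \log\frac w{\psi(w)}=-\sum_{m\ge1}b_{m,0}\frac{w^m}m.
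\]
Moreover, in $\C((w))[[x]]$,
\[
1-\frac{h(x)}w=\frac{h(x)}x\left(1-\frac x{\psi(w)}\right)\exp\Bigg(-\sum_{m,\ell\ge1}b_{m,\ell}\frac{w^m}mx^\ell\Bigg).
\]
\end{lem}

\begin{proof}
Since $w=h(\psi(w))$, the series
\[
K(x,w):=\frac{h(x)-w}{x-\psi(w)}\cdot\frac x{h(x)}\cdot\frac{\psi(w)}w
\]
lies in $\C[[x,w]]$, and $K(0,w)=1$. Thus $\log K\in x\C[[x,w]]$. By definition,
\[
1-\frac{h(x)}w=\frac{h(x)}x\left(1-\frac x{\psi(w)}\right)K,\qquad
1-\frac w{h(x)}=\left(1-\frac{\psi(w)}x\right)\frac w{\psi(w)}K.
\]
The logarithm of the second identity, taken in $\C((x))[[w]]$, is
\[
-\sum_{m\ge1}\frac{w^m}mh(x)^{-m}=-\sum_{\ell\ge1}\frac{\psi(w)^\ell}{\ell}x^{-\ell}+\log\frac w{\psi(w)}+\log K.
\]
The three claims follow by comparing negative, zero, and positive powers of $x$.
\end{proof}

Expansions of a sequence of $q$-series in powers of $q^a$ were studied under the name of stability by Garoufalidis--L\^e \cite{GL}. We only need that they are unique.

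\begin{lem}\label{L:Unique}
Let $D_0,\dots,D_{N-1}\in\C((q))[a]$ and $C\in\Z$. If $\sum_{j<N}D_j(a;q)q^{aj}=O(q^{Na-C})$ for all large $a\in\N$, then all $D_j$ vanish.
\end{lem}

\begin{proof}
Suppose that $j$ is minimal with $D_j\ne0$. Then $D_j(a;q)=O(q^{a-C'})$ for some $C'$ and all large $a$. So the coefficient of each power of $q$ in $D_j$ is a polynomial in $a$ with infinitely many zeros, a contradiction.
\end{proof}

\subsection{Sums over partitions}
List the complement of $\{n_1,\dots,n_a\}$ in $\N$ in increasing order. Its $i$-th element has the form $a+i-\lambda_i$ for a partition $\lambda$ with $\lambda_1\le a$, and every such partition arises exactly once. Put
\[
S_a(\lambda):=\{a+i-\lambda_i:i\in\N\},\qquad W(S):=\prod_{d\in S}\left(1-q^d\right)\quad(S\subseteq\N).
\]
For any function $F$ we have $\sum_{j\le a}(F(n_j)-F(j))=\sum_{i\ge1}(F(a+i)-F(a+i-\lambda_i))$. Hence
\begin{equation}\label{E:Holes}
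(q;q)_\infty^k\tA_{a,k,r}(q)=\sum_{\lambda_1\le a}q^{r|\lambda|}W(S_a(\lambda))^k,\qquad
(q;q)_\infty^k\tB_{a,k,r,s}(q)=\sum_{\lambda_1\le a}q^{e_a(\lambda)}W(S_a(\lambda))^k,
\end{equation}
where
\begin{equation}\label{E:ea}
e_a(\lambda):=\sum_{i\ge1}\lambda_i\left(r(2a+2i-\lambda_i)+s\right)\ge(a+2)|\lambda|.
\end{equation}
We also use the following standard asymptotics (see \cite[Chapter~6]{And}). For $k\in\N$ there is $C_k>0$ such that, as $m\to\infty$ and $\beta\to0^+$,
\begin{equation}\label{E:HR}
p_k(m)\sim C_km^{-\frac{k+3}4}e^{\pi\sqrt{\frac{2km}3}},\qquad \left(e^{-\beta};e^{-\beta}\right)_\infty\sim\sqrt{\frac{2\pi}\beta}\,e^{-\frac{\pi^2}{6\beta}}.
\end{equation}

\section{Proofs of Theorems \ref{T:Exact}, \ref{T:B}, and \ref{T:Inverse}}\label{sec:exact}

\subsection{Proof of Theorem \ref{T:Exact} and Corollary \ref{C:Second}}
We apply Lemma~\ref{L:Factor} to $h(x):=x(1-x)^{-\frac kr}$. Then $b_{m,\ell}=(-1)^{m+\ell}\binom{km/r}{m+\ell}$, so that
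\begin{equation}\label{E:General}
\psi(w)=we^{-L(w)},\qquad \cR(w)=\exp\Bigg(\sum_{m\ge1}\frac{w^{rm}}m\sum_{\ell\ne0}\frac{b_{rm,\ell}}{1-q^{-\ell}}\Bigg)\in\C[[w^r,q]].
\end{equation}
The key step is the following factorization.

\begin{prop}\label{P:Product}
In $\C((w))[[q]]$ we have
\[
\sum_{a\ge0}(-1)^a\cA_{a,k,r}(q)w^{-ra}=\frac{\cR(w)}{(q;q)_\infty^k}\prod_{\nu=0}^{r-1}\theta\left(\psi(\zeta^\nu w);q\right).
\]
\end{prop}

\begin{proof}
Set $x=q^n$ in the last formula of Lemma~\ref{L:Factor} and multiply over $n\in\N$. This gives
\[
\prod_{n\ge1}\left(1-\frac{h(q^n)}w\right)=(q;q)_\infty^{-\frac kr}\,\frac{\theta(\psi(w);q)}{(\psi(w);q)_\infty}\exp\Bigg(\sum_{m,\ell\ge1}\frac{w^m}m\frac{b_{m,\ell}}{1-q^{-\ell}}\Bigg).
\]
By the first formula of that lemma,
\[
-\log(\psi(w);q)_\infty=\sum_{\ell\ge1}\frac{\psi(w)^\ell}{\ell(1-q^\ell)}=\sum_{m,\ell\ge1}\frac{w^m}m\frac{b_{m,-\ell}}{1-q^\ell}.
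\]
Therefore
\[
\prod_{n\ge1}\left(1-\frac{h(q^n)}w\right)=(q;q)_\infty^{-\frac kr}\,\theta(\psi(w);q)\exp\Bigg(\sum_{m\ge1}\frac{w^m}m\sum_{\ell\ne0}\frac{b_{m,\ell}}{1-q^{-\ell}}\Bigg).
\]
Now replace $w$ by $\zeta^\nu w$ and multiply over $0\le\nu<r$. By \eqref{E:General}, the exponentials multiply to $\cR(w)$. The left-hand sides multiply to $\prod_{n\ge1}(1-h(q^n)^rw^{-r})=\sum_{a\ge0}(-1)^a\cA_{a,k,r}(q)w^{-ra}$.
\end{proof}

To extract coefficients, we use the argument behind the theta decomposition of Jacobi forms \cite[\S5]{EZ}.

\begin{proof}[Proof of Theorem \ref{T:Exact}]
(1) Let $z_\nu:=L_1(\zeta^\nu w)$, and note that $\sum_{\nu=0}^{r-1}z_\nu=0$. Define $T_n(w)\in\C[[w,q]]$ by
\[
\Theta(y,w):=\prod_{\nu=0}^{r-1}\theta\left(\zeta^\nu ye^{-z_\nu};q\right)=\sum_{n\in\Z}T_n(w)y^{-n}.
\]
By \eqref{E:JTP},
\begin{equation}\label{E:Tn}
T_n(w)=\frac{(-1)^n}{(q;q)_\infty^r}\sum_{\substack{m_0,\dots,m_{r-1}\in\Z\\ m_0+\dots+m_{r-1}=n}}\ \prod_{\nu=0}^{r-1}\zeta^{-\nu m_\nu}q^{\frac{m_\nu(m_\nu+1)}2}e^{m_\nu z_\nu}.
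\end{equation}
Increasing every $m_\nu$ by one and using $\zeta^{r(r-1)/2}=(-1)^{r-1}$, we find $T_{n+r}=-q^{n+r}T_n$. Thus
\begin{equation}\label{E:Period}
T_{j+rm}(w)=(-1)^mq^{mj+\frac{rm(m+1)}2}T_j(w)\qquad(j,m\in\Z).
\end{equation}
Since $\psi(\zeta^\nu w)=\zeta^\nu we^{-L_0(w)}e^{-z_\nu}$, the theta product in Proposition~\ref{P:Product} equals
\[
\Theta\left(we^{-L_0(w)},w\right)=\sum_{n\in\Z}w^{-n}e^{nL_0(w)}T_n(w).
\]
Only the terms $n=ra+j$ with $j\ge0$ contribute to the coefficient of $w^{-ra}$ in that proposition. By \eqref{E:Period}, we obtain
\begin{equation}\label{E:Pre}
\tA_{a,k,r}(q)=\cE_{k,r}(q)\sum_{j\ge0}q^{aj}\,\coeff{w^j}\left(e^{(ra+j)L_0(w)}\cR(w)\,(q^r;q^r)_\infty T_j(w)\right).
\end{equation}

It remains to recover $T_j$ from $\Omega$. The substitution $(y,w)\mapsto(\zeta y,\zeta w)$ permutes the factors of $\Theta$. Hence $T_n$ only contains powers of $w$ whose exponent is congruent to $n$ modulo $r$. Let $\Omega_j$ be the part of $\Omega(z,w)=(q^r;q^r)_\infty^{-2}\Theta(e^{-z},w)$ in which the exponent of $w$ is congruent to $j$ modulo $r$. By \eqref{E:Period} and \eqref{E:JTP},
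\[
\Omega_j(z,w)=\frac1{(q^r;q^r)_\infty^2}\sum_{m\in\Z}T_{j+rm}(w)e^{(j+rm)z}=(q^r;q^r)_\infty T_j(w)\cdot\frac{e^{jz}\,\theta(q^{-j}e^{-rz};q^r)}{(q^r;q^r)_\infty^2}.
\]
The coefficient of $z^{\delta_j}$ in the last fraction is $1/\varphi_j(q)$. This is clear if $r\nmid j$, and follows from \eqref{E:Shift} and \eqref{E:Eis} if $r\mid j$. So $(q^r;q^r)_\infty T_j=\varphi_j\coeff{z^{\delta_j}}\Omega_j$. We insert this into \eqref{E:Pre}. Because $L_0$ and $\cR$ are series in $w^r$, we may then replace $\Omega_j$ by $\Omega$. This proves the formal identity.

We have $\Omega(z,0)=(q^r;q^r)_\infty^{-2}\theta(e^{-rz};q^r)=rz+O(z^2)$, so $\Phi_0=1$. Moreover, $\varphi_j=\pm\frac1rq^{v_j}$ if $r\mid j$, and otherwise
\begin{equation}\label{E:varphi}
\varphi_j(q)=\pm q^{v_j}(q^r;q^r)_\infty^2\prod_{n\in\Z}\left(1-q^{|rn-j|}\right)^{-1}.
\end{equation}
Hence $\Phi_j=O(q^{v_j})$.

For the analytic statement, fix $a$ and $0<\varrho<1$, and let $|q|\le\varrho$. The inner sum in the definition of $\cR$ is bounded in absolute value by
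\[
\frac1{1-\varrho}\sum_{n\ge0}\left|\binom{km}n\right|\varrho^{n-rm}\le\varrho^{-rm}(1-\varrho)^{-|k|m-1}.
\]
Also $L=\log(w/\psi)$ is holomorphic at $0$. So $L_0$, $\cR$, and $\Omega$ are holomorphic and bounded on a fixed neighborhood of $z=w=0$, uniformly in $q$. Cauchy's estimate and \eqref{E:varphi} give $|\Phi_j(a;q)|\ll C^j\varrho^{j^2/(2r)}$ for some $C>0$. The sum therefore converges uniformly, and both sides of the identity are holomorphic functions with the same Taylor series.

(2) The degree bound holds because $L_0(w)=O(w^r)$. By \eqref{E:Norm},
\begin{equation}\label{E:Omega}
\Omega(z,w)=r\,\frac{\theta(e^{-z-z_0};q)}{(q;q)_\infty^2}\prod_{\nu=1}^{r-1}\frac{\theta(\zeta^\nu e^{-z-z_\nu};q)}{\theta(\zeta^\nu;q)}.
\end{equation}
As $z_\nu\in w\C[[w]]$, \eqref{E:Eis} shows that the coefficient of $z^\delta w^m$ in $\Omega$ is a sum of quasimodular forms on $\Gamma_1(r)$ of weight at most $m+\delta-1$. If $k\ge0$, then the inner sum in the definition of $\cR$ is finite, hence rational. If $k=2r$, then we pair $n$ with $2rm-n$ and use $\frac1{1-x}+\frac1{1-1/x}=1$ to see that it is constant.
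\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Second}]
We have $L(w)=\frac krw+(\frac k{2r}-\frac{k^2}{r^2})w^2+O(w^3)$. By \eqref{E:Omega}, $\Omega(0,w)=kw+O(w^2)$. So \eqref{E:Shift} gives $\Phi_1=k\varphi_1=-kq(q^r;q^r)_\infty^2/\theta(q;q^r)$, which yields the first term. The terms with $j\ge3$ are $O(q^{3a+3})$.

For $j=2$ we use \eqref{E:Pre}. The lowest power of $q$ in \eqref{E:Tn} comes from the vectors with all $m_\nu\in\{0,1\}$. Hence
\[
T_2(w)=q^2\sum_{\mu<\nu}y_\mu y_\nu+O\left(q^3\right),\qquad y_\nu:=\zeta^{-\nu}e^{z_\nu}.
\]
If $r\ge3$, then $\sum_\nu y_\nu=kw+O(w^3)$, $\sum_\nu y_\nu^2=kw^2+O(w^3)$, and $e^{(ra+2)L_0}\cR=1+O(w^3)$. Thus $\kappa=\frac12(k^2-k)$. If $r=2$, then $y_0y_1=-1$, and at $q=0$ we have $e^{(2a+2)L_0}\cR=1+(1-k-(a+1)\binom k2)w^2+O(w^4)$. This gives the stated value of $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
We replace $q^a$ by a variable $t$ in \eqref{E:Holes} and sum over all partitions. That is, we define
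\begin{equation}\label{E:Psi}
\sum_{j\ge0}\Psi_j(q)t^j:=\sum_\lambda\prod_{i\ge1}t^{2r\lambda_i}q^{\lambda_i(2ri-r\lambda_i+s)}\left(1-tq^{i-\lambda_i}\right)^k\in\Q((q))[[t]].
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:B}]
Only finitely many $\lambda$ contribute to $\Psi_j$, and the Taylor coefficients in $t$ of $(tq^m;q)_\infty^k$ are rational functions of $q$. So $\Psi_j\in\Q(q)$.

Let $N\le a+1$. The partitions with $|\lambda|\ge N$ do not contribute to $\Psi_0,\dots,\Psi_{N-1}$, and by \eqref{E:ea} they contribute $O(q^{N(a+2)})$ to \eqref{E:Holes}. A partition with $|\lambda|<N$ satisfies $\lambda_1\le a$ and $i-\lambda_i\ge2-N$ for all $i$. Hence every monomial $t^jq^e$ in its summand has $e\ge(2-N)j$. At $t=q^a$, the monomials with $j\ge N$ are therefore $O(q^{N(a+2-N)})$. This proves the expansion, and uniqueness follows from Lemma~\ref{L:Unique}.

We now compute the order of $\Psi_j$. The $i$-th factor in \eqref{E:Psi} is the sum over $m\ge0$ of the terms $(-1)^m\binom kmt^{j_i}q^{e_i}$, where
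\[
j_i=2r\lambda_i+m,\qquad e_i=ij_i+\frac{(m-s)^2-(j_i-s)^2}{4r}.
\]
Let $m_0:=\min(k,s)$ if $k\ge0$, and $m_0:=s$ otherwise. Among the $m\ge0$ with $\binom km\ne0$, this is the unique one closest to $s$, and $(m_0-s)^2\le s^2$. Let $j>2s^2$ with $j\equiv m_0\pmod{2r}$. We claim that the order of $\Psi_j$ is
\begin{equation}\label{E:Order}
j+\frac{(m_0-s)^2-(j-s)^2}{4r}.
\end{equation}
Consider the terms with $\sum_ij_i=j$. Among those with $j_1=j$, the least exponent of $q$ is \eqref{E:Order}, and it occurs exactly once. If $j_i=j$ for some $i\ge2$, then the exponent is at least $2j-\frac{(j-s)^2}{4r}$, which exceeds \eqref{E:Order}. If exactly $p\ge2$ of the $j_i$ are non-zero, then
\[
\sum_{j_i\ne0}(j_i-s)^2=(j-s)^2+(p-1)s^2-\sum_ij_i(j-j_i)\le(j-s)^2-(p-1)\left(j-s^2\right)<(j-s)^2-s^2,
\]
so the exponent again exceeds \eqref{E:Order}. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T:Inverse}}
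For part (1) we read Proposition~\ref{P:Product} in the variable $y=\psi(w)$.

\begin{proof}[Proof of Theorem \ref{T:Inverse}]
(1) Let $r=1$. Divide the identity of Proposition~\ref{P:Product} by $\cR(w)$ and substitute $w=h(y)=y(1-y)^{-k}$. In $\C((y))[[q]]$ we obtain
\[
\sum_{m,\ell\ge0}\cA_{m,k,1}(q)\rho_\ell(q)(-h(y))^{\ell-m}=\frac{\theta(y;q)}{(q;q)_\infty^k}.
\]
The coefficient of $y^{-a}$ in $(-h(y))^{-n}$ is $(-1)^a\binom{kn}{n-a}$ if $n\ge a$, and $0$ otherwise. By \eqref{E:JTP}, the coefficient of $y^{-a}$ on the right is $(-1)^aq^{a(a+1)/2}(q;q)_\infty^{-k-1}$. This gives the identity. Rationality follows from Theorem~\ref{T:Exact}~(2).

If $k=2$, then $1-\frac{h(x)}{h(y)}=\frac{(1-x/y)(1-xy)}{(1-x)^2}$, so that $1/\cR(h(y))=1-y$ by Proposition~\ref{P:Product}. The coefficient of $\cA_{a+j,2,1}$ is then $(-1)^j\coeff{y^j}(1-y)^{2a+2j+1}=\binom{2a+2j+1}j$.

(2) Suppose first that $r=1$ and that \eqref{E:Shape} holds with constants. Comparison with (1) gives $\gamma_0=1$ and $\gamma_1=k(a+1)+\rho_1(q)+O(q^{a+2})$. We have $a+2\ge3$ and
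\[
\rho_1(q)=\sum_{\substack{n\ge0\\ n\ne1}}\binom kn\frac{(-1)^n}{1-q^{1-n}}=1+\left(1-\binom k2\right)q+\left(1-\binom k2+\binom k3\right)q^2+O\left(q^3\right).
\]
So $\binom k2=1$ and $\binom k3=0$, that is, $k=2$. The converse is \eqref{E:OS}. The case $k=0$ reduces to $r=1$ by the substitution $q^r\mapsto q$.

Next let $r\ge2$ and $k\ne0$, and suppose that \eqref{E:Shape} holds with $\gamma_j\in\C[[q]]$. The terms with $j\ge1$ are $O(q^{2a+2})$, so Corollary~\ref{C:Second} forces $\gamma_0=1+kq^{a+1}+O(q^{a+2})$. This is not a constant. It also cannot hold for all $a$ with $\gamma_0\in\C[[q]][a]$, because Lemma~\ref{L:Unique} would give $\gamma_0=1$.

An identity with constant coefficients for the second family would imply
\[
(q;q)_\infty^k\tB_{a,k,r,s}(q)=1+O\left(q^{r(a+1)^2+s(a+1)}\right).
\]
But by \eqref{E:Holes} and \eqref{E:ea}, the coefficient of $q^{a+1}$ on the left is $-k$. If $k=0$, then the coefficient of $q^{r(2a+1)+s}$ is positive. Either way we have a contradiction.

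(3) Let $X$ act on sequences by the shift $a\mapsto a+1$. Since $\Phi_j$ has degree at most $\lfloor j/r\rfloor$ in $a$, the operator $(X-q^j)^{\lfloor j/r\rfloor+1}$ annihilates $\Phi_j(a;q)q^{aj}$. Hence $\sum_m\omega_mX^m$ fixes the term $j=0$ in Theorem~\ref{T:Exact}~(1) and annihilates the terms with $0<j<N$. The remaining terms are $O(q^{N(a+1)})$, and $\omega_m\in\Z[[q]]$.
\end{proof}

\section{Proof of Theorem \ref{T:Gumbel}}\label{sec:gumbel}

In this section $k,r,s\in\N$ are fixed, $q=e^{-\beta}$, and $\beta\to0^+$. We combine the inclusion--exclusion argument of \cite{EL} with the probability measure on partitions used by Fristedt \cite{Fri}.

For $S\subseteq\N$ and $m\in\Z$, let $p_k(m;S)$ be the number of $k$-colored partitions of $m$ with no part in $S$. Set
\[
u(m;S):=(q;q)_\infty^k\,p_k(m;S)q^m,\qquad u(m):=u(m;\emptyset).
\]
Note that $\sum_mu(m;S)=W(S)^k$. With $\mu:=\frac{\pi^2k}{6\beta^2}$, there is $C>0$ such that
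\begin{equation}\label{E:Local}
u(m)=C\beta^{\frac32}\left(e^{-\beta(\sqrt m-\sqrt\mu)^2}+o(1)\right)\qquad\text{uniformly for }m\ge0.
\end{equation}
Indeed, if $|\sqrt m-\sqrt\mu|\le\beta^{-3/4}$, then $m\sim\mu$ and \eqref{E:Local} follows from \eqref{E:HR}. Otherwise \eqref{E:HR} shows that $u(m)$ and the exponential are both $O(\beta^{-k/2}e^{-1/\sqrt\beta})$. In particular, $u(m)\ll\beta^{3/2}$ for all $m$.

\begin{lem}\label{L:Sieve}
Uniformly for all $m\in\Z$ and all $S\subseteq\N$, we have $u(m;S)=W(S)^ku(m)+o(\beta^{\frac32})$.
\end{lem}

\begin{proof}
The exponential in \eqref{E:Local} is $o(1)$ for $m\le\frac\mu2$, and its derivative in $m$ is $O(\beta^{3/2})$ for $m\ge\frac\mu4$. Hence
\begin{equation}\label{E:Slow}
u(m-d)-u(m)=o\left(\beta^{\frac32}\right)\qquad\text{uniformly for }m\in\Z,\ 0\le d\le\beta^{-\frac54}.
\end{equation}
Fix $K>1$, and first assume that $\sigma(S):=\sum_{d\in S}q^d\le K$. Let $I$ run over the finite subsets of $S\times\{1,\dots,k\}$, and let $\|I\|$ be the sum of the first coordinates. By inclusion--exclusion,
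\[
u(m;S)-W(S)^ku(m)=\sum_I(-1)^{\#I}q^{\|I\|}\big(u(m-\|I\|)-u(m)\big).
\]
We have $\sum_Iq^{\|I\|}\le e^{kK}$. So by \eqref{E:Slow}, the terms with $\|I\|\le\beta^{-5/4}$ contribute $o(\beta^{3/2})$. Moreover, splitting the sum over $d$ at $\beta^{-9/8}$ gives
\[
\sum_I\|I\|q^{\|I\|}\le ke^{kK}\sum_{d\in S}dq^d\le ke^{kK}\left(K\beta^{-\frac98}+o(1)\right).
\]
Thus the terms with $\|I\|>\beta^{-5/4}$ contribute $O_K(\beta^{\frac32+\frac18})$. This proves the claim if $\sigma(S)\le K$.

If $\sigma(S)>K$, then we choose $S'\subseteq S$ with $K-1\le\sigma(S')\le K$. We have $u(m;S)\le u(m;S')$ and $W(S)\le W(S')\le e^{1-K}$. By the first case, $u(m;S)$ and $W(S)^ku(m)$ both lie between $0$ and $(Ce^{1-K}+o(1))\beta^{3/2}$. As $K$ is arbitrary, the lemma follows.
\end{proof}

For a function $F$ on partitions, let $\langle F\rangle:=(q^r;q^r)_\infty\sum_\lambda F(\lambda)q^{r|\lambda|}$. This is the $q^r$-bracket of Bloch--Okounkov \cite{BO}, and for real $q$ it is an expectation. For $a\in\Z$, put $W_a(\lambda):=W(S_a(\lambda))$ if $\lambda_1\le a$, and $W_a(\lambda):=0$ otherwise. Then $0\le W_a\le W_{a+1}\le1$.

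\begin{lem}\label{L:Real}
Uniformly for $a\in\N_0$, we have $\langle W_a^k\rangle=e^{-kM_r(a,\beta)}+o(1)$.
\end{lem}

\begin{proof}
Write $V_a:=\langle W_a^k\rangle$ and $M(a):=M_r(a,\beta)$. By \eqref{E:Holes}, $V_a=\tA_{a,k,r}/\cE_{k,r}$ for $a\ge0$, while $V_a=0$ for $a<0$. Hence
\[
\frac1{(q^r;q^r)_\infty}\sum_{b\in\Z}V_b\,q^{\frac{rb(b+1)}2}X^b=\prod_{n\ge1}\left((1-q^n)^k+Xq^{rn}\right).
\]
We set $X=q^{-ra}$ and divide by $\theta(-q^{ra};q^r)$, using \eqref{E:JTP} on the left. This gives
\[
U_a:=\sum_{c\in\Z}w_cV_{a+c}=\prod_{n\in\Z}(1-\varepsilon_n),\qquad \varepsilon_n:=\frac{\alpha_n}{1+q^{r(n-a)}}.
\]
Here the weights $w_c$ are proportional to $q^{rc(c+1)/2}$ and sum to $1$. Moreover, $\alpha_n:=1-(1-q^n)^k$ for $n\ge1$ and $\alpha_n:=1$ for $n\le0$. In all cases $0\le\alpha_n\le kq^n$, so that $0\le\varepsilon_n\le kq^a$.

Suppose that $a=a(\beta)$ is such that $M(a)\to M_0\in(0,\infty)$. Then $\beta a\to\infty$, so $q^a\to0$ and $-\log U_a\sim\sum_n\varepsilon_n$. If $r\ge2$, then we view this sum as the integral of a step function of $x=\beta(n-a)$. By dominated convergence, with majorant $O(e^{-|x|})$,
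\[
\beta q^{-a}\sum_{n\in\Z}\varepsilon_n\longrightarrow k\int_{-\infty}^\infty\frac{e^{-x}}{1+e^{-rx}}\,dx=\frac{k\pi}{r\sin(\pi/r)}.
\]
If $r=1$, then $q^{-a}\varepsilon_n=\frac{\alpha_n}{q^a+q^n}$. This is at most $q^{|n|}$ for $n\le0$, at most $kq^{n-a}$ for $n>a$, and equal to $k+O(q^n+q^{a-n})$ for $1\le n\le a$. So $\sum_n\varepsilon_n=q^a(ka+O(\frac1\beta))$. In both cases $\sum_n\varepsilon_n\sim kM(a)$, and therefore $U_a\to e^{-kM_0}$.

Let $d:=\lfloor\beta^{-3/4}\rfloor$. Then $\sum_{|c|>d}w_c\to0$. Since $V_b\in[0,1]$ is increasing in $b$, we get
\[
U_{a-d}-o(1)\le V_a\le U_{a+d}+o(1).
\]
As $M(a\pm d)\to M_0$ as well, it follows that $V_a\to e^{-kM_0}$.

Finally, $M(a)$ decreases in $a$ from $M(0)\ge\frac1\beta$ to $0$, and $M(a+1)/M(a)\to1$ uniformly. So every $M_0\in(0,\infty)$ occurs as such a limit. By monotonicity of $V_a$, we conclude that $V_a\to1$ if $M(a)\to0$ and that $V_a\to0$ if $M(a)\to\infty$. Uniformity follows by passing to subsequences along which $M(a)$ converges in $[0,\infty]$.
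\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gumbel}]
(1) By \eqref{E:Holes}, $\widetilde c_{a,k,r}(n)=\sum_{\lambda_1\le a}p_k(n-r|\lambda|;S_a(\lambda))$. Also $p_{k,r}(n)=\sum_\lambda p_k(n-r|\lambda|)$. With Lemma~\ref{L:Sieve}, we obtain
\[
\frac{\widetilde c_{a,k,r}(n)q^n}{\cE_{k,r}(q)}=\left\langle W_a(\lambda)^k\,u(n-r|\lambda|)\right\rangle+o\left(\beta^{\frac32}\right),\qquad
\frac{p_{k,r}(n)q^n}{\cE_{k,r}(q)}=\big\langle u(n-r|\lambda|)\big\rangle.
\]
Let $M:=M_r(a,\beta)$. Lemma~\ref{L:Real}, applied to $k$ and to $2k$, gives $\langle(W_a^k-e^{-kM})^2\rangle=o(1)$ uniformly in $a$. Since $u\ll\beta^{3/2}$, the Cauchy--Schwarz inequality lets us replace $W_a^k$ by $e^{-kM}$ above, with error $o(\beta^{3/2})$.

It remains to show that $\langle u(n-r|\lambda|)\rangle\gg\beta^{3/2}$. Our choice of $\beta$ means that $n=\mu+r\mu'$, where $\mu':=\frac{\pi^2}{6(r\beta)^2}$. Let $m$ be one of the $\gg\beta^{-3/2}$ integers with $|m-\mu'|\le\beta^{-3/2}$. By \eqref{E:Local}, $u(n-rm)\gg\beta^{3/2}$. By \eqref{E:Local} with $(1,r\beta)$ in place of $(k,\beta)$, the event $|\lambda|=m$ has probability $\gg\beta^{3/2}$. Summing over these $m$ gives the bound.

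(2) Now $n=\mu$, so $u(n)\gg\beta^{3/2}$. By \eqref{E:Holes},
\begin{equation}\label{E:dsum}
\frac{\widetilde d_{a,k,r,s}(n)}{p_k(n)}=\frac1{u(n)}\sum_{\lambda_1\le a}q^{e_a(\lambda)}\,u\big(n-e_a(\lambda);S_a(\lambda)\big).
\end{equation}
Suppose that $q^a\le\sqrt\beta$. By \eqref{E:ea}, the non-empty partitions contribute $O(\sum_{m\ge1}p_1(m)q^{am})=o(1)$. By Lemma~\ref{L:Sieve}, the empty partition contributes $(q^{a+1};q)_\infty^k+o(1)$. The claim follows because $-\log(q^{a+1};q)_\infty\sim q^a/\beta$ uniformly in this range.

Suppose that $q^a>\sqrt\beta$. Then $\exp(-kq^a/\beta)=o(1)$. We have $u(m;S_a(\lambda))\le W_a(\lambda)^k\le(q^{a+1};q)_\infty$ for all $m$. So by \eqref{E:ea}, the sum in \eqref{E:dsum} is at most
\[
\frac{(q^{a+1};q)_\infty}{(q^{a+1};q^{a+1})_\infty}=\prod_{\substack{d>a\\ (a+1)\nmid d}}\left(1-q^d\right)\le\exp\left(-\frac{q^{a+2}}{1-q^2}\right)=o\left(\beta^{\frac32}\right).
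\]
Here we used that $a+1$ cannot divide two consecutive integers. Thus \eqref{E:dsum} is also $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Range}]
For $n\le a$ the quotients equal $1$ by Theorem~\ref{T:BCIP}. For $n>a$ we apply Theorem~\ref{T:Gumbel}. If $n=xn_a$ with $x>0$ fixed, then $\beta=\frac{\log a}{a\sqrt x}$. In this case $M_r(a,\beta)$ and $e^{-\beta a}/\beta$ are both $a^{1-1/\sqrt x+o(1)}$, which tends to $0$ for $x<1$ and to $\infty$ for $x>1$. Both quantities are increasing in $n$, which gives the uniformity.
\end{proof}

\section{Variations and open questions}\label{sec:open}

\subsection{Other summands}
In the formal part of the proof of Theorem~\ref{T:Exact}~(1), the shape of $h$ was used only to evaluate $b_{m,\ell}$ and $\prod_{n\ge1}q^{-n}h(q^n)$. Let $g\in1+x\C[[x]]$ be arbitrary and put $h(x):=xg(x)^{1/r}$. Define $L$ and $\cR$ by \eqref{E:General}, and $\Phi_j$ by \eqref{E:Phi}. With $(q;q)_\infty^{-k}$ replaced by $\prod_{n\ge1}g(q^n)$, the same proof gives the formal identity
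\[
q^{-\frac{ra(a+1)}2}\sum_{1\le n_1<\dots<n_a}\prod_{j=1}^aq^{rn_j}g\left(q^{n_j}\right)=\frac{\prod_{n\ge1}g(q^n)}{(q^r;q^r)_\infty}\sum_{j\ge0}\Phi_j(a;q)q^{aj}.
\]
For $g(x)=(1+bx+x^2)^{-k}$, this turns the approximation of \cite{NPS} into an exact formula. For $r\ge2$ and every $g$, the first correction is $\Phi_1=-g'(0)q(q^r;q^r)_\infty^2/\theta(q;q^r)$. This theta quotient is a specialization of the one-point function of \cite{BO}.

\subsection{Beyond the transition}
We have not obtained a rate of convergence in Theorem~\ref{T:Gumbel}. Also, once $M_r(a,\beta)\to\infty$, that theorem only says that $\widetilde c_{a,k,r}(n)=o(p_{k,r}(n))$. It would be interesting to find an asymptotic formula in this range, for instance for $a\asymp\sqrt n$. Theorem~\ref{T:Exact} may be useful for this, since it holds in the whole unit disc.

\subsection{The second family}
Theorems~\ref{T:B} and \ref{T:Inverse}~(2) rule out the direct analogues of \eqref{E:AR} and \eqref{E:OS} for $\cB_{a,k,r,s}$. We do not know whether the divergent expansion \eqref{E:Psi} has a natural resummation, for example one involving the Appell functions that appear in \cite[Section~4]{BCIP}.

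\end{document}
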